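\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ff}{\mathbf{F}_2}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\XX}{\mathbb{X}}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Subsurfaces of torus knot fibers]
{A short proof of Livingston's theorem\\ on subsurfaces of torus knot fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingston showed that if a knot bounds a subsurface of the fiber of a
positive torus knot, then its invariant $\tau$, its 4--ball genus and its
Seifert genus all equal the genus of that subsurface. We give a short proof
that starts from the definition and invariance of the grid complex. The bound
$\tau\le g_4$ and the value of $\tau$ on torus knots are proved along the way.
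One exact sequence replaces the chain maps for births, deaths and saddles used
in earlier treatments, and no formula for mirror images or connected sums is
needed.
\end{abstract}

\subjclass[2020]{57K18, 57K10}
\keywords{Grid diagram, 4--ball genus, quasipositive surface}

\maketitle

Let $\tau$ be the knot invariant of Ozsv\'ath and Szab\'o \cite{os}, and let
$g_3$ and $g_4$ denote the Seifert genus and the smooth 4--ball genus. Building
on ideas of Rudolph \cite{ru}, Livingston proved the following
\cite[Theorem~4]{li}.

\begin{theorem}\label{main}
Let $F$ be the fiber surface of a torus knot $T_{p,q}$ with $pq>0$. If a knot
$K$ in the interior of $F$ is the boundary of a subsurface $G\subset F$, then
$\tau(K)=g_4(K)=g_3(K)=g(G)$.
\end{theorem}

Livingston deduces this in a few lines from four results of \cite{os}: the
connected sum formula, the mirror formula, the bound $\tau\le g_4$, and the
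value of $\tau(T_{p,q})$. The difficulty lies in those results, which already
imply the Milnor conjecture \cite{km}. We assume none of them. Our last step is
still Livingston's comparison of $G$ with $F$; what we simplify is the work
beneath it.

The shortest route to that work known to us is Sarkar's grid argument
\cite{sa}; see also \cite[Chapter~8]{oss} and \cite{ca}. Sarkar builds chain
maps for births, deaths and two kinds of saddle, and determines the effect of
each on homology and on the filtration. We keep only his easiest move, which
leaves the complex unchanged, together with his diagram for $T_{p,q}$. The
other maps are replaced by Lemma~\ref{gap}, an inequality within a single grid.
This lemma and its use are the new part of the proof.

We first fix notation. Divide $[0,n]^2$ into unit cells. A \emph{marking} is a
set of $n$ cell centers, one in each row and column. A \emph{grid} is a pair
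$D=(\OO,\XX)$ of markings, which may overlap. If they are disjoint, $D$ is a
\emph{diagram} of an oriented link: join $O$ to $X$ in each row and $X$ to $O$
in each column, with vertical segments on top. A \emph{state} is a set of $n$
lattice points in $[0,n)\times(0,n]$, no two on the same horizontal or vertical
line.

Call two points \emph{comparable} if one is strictly northeast of the other.
Let $c(S)$ count the unordered comparable pairs in $S$, and let $c(S,S')$ count
those with one point in $S$ and one in $S'$. For a state $x$ and a marking $P$,
put
\[
M_P(x)=c(x)-c(x,P)+c(P),\qquad
A(x)=\tfrac12\bigl(M_\OO(x)-M_\XX(x)-n+1\bigr).
\]
(The usual formula for $M_P$ places states in $[0,n)^2$ and adds $1$. The two
agree, by the proof of \cite[Lemma~2.4]{most}. As in \cite{sa}, our $A$ is the
usual Alexander grading of an $\ell$--component link minus $(\ell-1)/2$.)

Identify opposite sides of $[0,n]^2$ to form a torus. An \emph{empty rectangle
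from $x$ to $y$} is an embedded rectangle with its southwest and northeast
corners in $x$ and no point of $x$ inside, where $y$ results from trading those
corners for the other two. Write $\OO=\{O_1,\dots,O_n\}$, let $C$ be the free
$\ff[U_1,\dots,U_n]$--module on the states, and set
\[
\partial x=\sum_{r\colon x\to y}\Bigl(\prod_{O_i\in r}U_i\Bigr)\,y,
\qquad C_k=C/(U_{k+1},\dots,U_n)\quad(0\le k<n),
\]
the sum being over empty rectangles. The degree of $x$ is $M_\OO(x)$. Each
$U_i$ lowers degree by $2$ and $A$ by $1$. The \emph{level} of a nonzero
homology class is the least $a$ such that the class is represented by a sum of
monomials with $A\le a$. Let $W$ be the two-dimensional complex with zero
differential and generators having $(\deg,A)=(0,0)$ and $(-1,-1)$.

The following foundational facts are all that we take from Floer theory.

\begin{theorem}[\cite{mos,most}]\label{grid}
The grid complexes have these properties.
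\begin{enumerate}
\item $\partial^2=0$, and $M_P(x)-M_P(y)=1-2|P\cap r|$ for every marking $P$
and every empty rectangle $r$ from $x$ to $y$.
\item $H_*(C_k)\cong W^{\otimes(n-1-k)}$ as graded vector spaces.
\item If $D$ is a diagram of an $\ell$--component link $L$, then $C_0$,
filtered by $A$, is filtered quasi-isomorphic to
$\widehat C(L)\otimes W^{\otimes(n-\ell)}$, for a filtered complex
$\widehat C(L)$ depending only on $L$. For a knot $K$ this is the knot Floer
complex of \cite{os}: its homology is $\ff$, and $\tau(K)$ is by definition the
level of the generator.
\end{enumerate}
\end{theorem}

(For (1) see \cite[Section~2.2]{most}, and for (2) in this form see
\cite[Theorem~3.1]{sa}. Part (3) is \cite[Theorems~1.1 and~1.2]{most} with
\cite[Lemma~14.1.11]{oss}; the tensor formula is stated for links in
\cite[Section~3.3]{ca}.)

By (1), the term of $\partial x$ given by a rectangle $r$ has
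\begin{equation}\label{drop}
A=A(x)-|\XX\cap r|.
\end{equation}
By (2), the homology of $C_k$ lies in degrees $k+1-n,\dots,0$, with exactly one
nonzero class in each extreme degree. Call these the \emph{bottom} and
\emph{top} classes, and define
\begin{align*}
t(D)&=\text{level of the top class of }C_0,\\
b(D)&=(\text{level of the bottom class of }C_0)+n-1.
\end{align*}
For a diagram of $L$, part (3) shows that $t(D)$ and $b(D)-(\ell-1)$ are the
levels of the classes of highest and lowest degree in $\widehat C(L)$. So we
may write $t(L)$ and $b(L)$, and
\begin{equation}\label{knot}
t(K)=b(K)=\tau(K)\quad\text{for every knot }K.
\end{equation}
(Up to normalization, $t$ and $b$ are Cavallo's $\tau$ and $\tau^*$ \cite{ca}.
Compare $\tau_{\max},\tau_{\min}$ in \cite{oss} and
$\tau_{\rm top},\tau_{\rm bot}$ in \cite{hr}.)

\section{Bands and Split Unknots}

A \emph{switch} moves two $X$'s from one diagonal of a $2\times2$ block of
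cells to the other diagonal. This is the move we take from \cite{sa}.

\begin{lemma}\label{band}
A switch changes each of $t(D)$ and $b(D)$ by at most $\frac12$. An oriented
band move changes each of $t(L)$ and $b(L)$ by at most $\frac12$.
\end{lemma}

\begin{proof}
The graded complex $C_0$ does not depend on $\XX$. For the first claim it is
therefore enough to show that each $M_\XX(x)$ changes by $\pm1$. Let $Q$ be the
square spanned by the four cell centers, and suppose that the $X$'s move from
its northwest and southeast corners to the other two. A point to the left of,
to the right of, above or below $Q$ is comparable to equally many points of the
old pair and of the new pair. Hence $c(\XX)$ rises by $1$, while $c(x,\XX)$
rises by $2$ if $x$ contains the center of $Q$ and is unchanged otherwise.

Given a band, isotope it and the link so that the band is a small square $Q$ in
a projection, with the link running down its left side and up its right side.
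Let the two strands arrive horizontally at the northwest and southeast corners
and leave vertically from the other two. Make the rest of the projection
rectilinear in the usual way, with vertical overpasses and no two segments
collinear. If $Q$ is small, the line of no other segment meets it. We obtain a
grid diagram with $X$'s at the northwest and southeast corners of $Q$, in
adjacent rows and columns. Switching them replaces the vertical sides of $Q$ by
the horizontal ones, which is the band move.
\end{proof}

\begin{lemma}\label{gap}
If $|\OO\cap\XX|=e<n$, then $b(D)-t(D)\ge e$.
\end{lemma}

\begin{proof}
Number the $O$'s so that $O_n\notin\XX$. For $1\le k<n$, the short exact
sequence $0\to C_k\xrightarrow{U_k}C_k\to C_{k-1}\to0$ gives an exact sequence
\[
H_{j+2}(C_k)\longrightarrow H_j(C_k)\xrightarrow{\ \pi\ }H_j(C_{k-1})
\xrightarrow{\ \delta\ }H_{j+1}(C_k).
\]
Since $H_2(C_k)=0$, the map $\pi$ takes the top class to the top class. Since
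$H_{k-n}(C_k)=0$, the map $\delta$ takes the bottom class to the bottom class.

The map $\pi$ only deletes monomials, so it does not raise levels. To compute
$\delta[z]$, regard the cycle $z$ as a chain in $C_k$ and form
$U_k^{-1}\partial z$. Only rectangles containing $O_k$ contribute. By
\eqref{drop}, $\delta$ raises the level by at most $1$. If $O_k\in\XX$ it does
not raise the level at all, because each contributing rectangle then contains
an $X$.

Start with the bottom class of $C_0$, whose level is $b(D)-(n-1)$, and apply
$\delta$ a total of $n-1$ times. We reach the bottom class of $C_{n-1}$, at
level at most $b(D)-e$. But $H_*(C_{n-1})=\ff$, so this is also the top class.
Returning to $C_0$ by the maps $\pi$ gives $t(D)\le b(D)-e$.
\end{proof}

Write $K^{(d)}$ for the split union of a knot $K$ with a $d$--component unlink.

\begin{corollary}\label{split}
$t(K^{(d)})=\tau(K)-\frac d2$ and $b(K^{(d)})=\tau(K)+\frac d2$.
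\end{corollary}

\begin{proof}
The link $K^{(d)}$ is $d$ band moves from $K$, so by Lemma~\ref{band} and
\eqref{knot} both numbers lie within $\frac d2$ of $\tau(K)$. It remains to
show that $b-t\ge d$.

Draw $K^{(d)}$ as the block sum of a diagram of $K$ and $d$ unknot diagrams of
size $2\times2$. One switch in each small block moves its two $X$'s onto its
two $O$'s. The resulting grid has $b-t\ge2d$, by Lemma~\ref{gap}. Each of the
$d$ switches changed $b-t$ by at most $1$, so the original diagram has
$b-t\ge d$.
\end{proof}

The corollary itself is known. In \cite[Section~8.4]{oss} and
\cite[Section~3.1]{ca} the effect of a split unknot is found by decomposing the
complex and proving that a count of rectangles through a doubly marked cell is
a homotopy equivalence. Our $\delta$, a form of the basepoint map $\Phi$
(see \cite{ze}), counts similar rectangles. Here it is well defined because it
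is a connecting homomorphism, and nonzero for reasons of degree.

\section{The 4--Ball Genus}

The idea is to follow a slice surface with $t$ from its minima and with $b$
from its maxima, and to pass from one to the other at a knot.

\begin{theorem}[Ozsv\'ath--Szab\'o \cite{os}]\label{slice}
Every knot $K$ satisfies $\tau(K)\le g_4(K)$.
\end{theorem}

\begin{proof}
Take a connected cobordism of genus $g=g_4(K)$ from the unknot $K_0$ to $K$.
By the standard reordering of critical points (\cite{kss};
\cite[Lemma~2.1]{sa}), we may assume that it consists of $a$ births, then $m$
simultaneous saddles, then $d$ deaths. Thus $m$ disjoint oriented bands turn
$K^{(d)}$ into $K_0^{(a)}$, and $m-a-d=2g$.

The cobordism stays connected when its birth and death disks are removed, so
the union of $K^{(d)}$ and the bands is connected. Some $d$ of the bands
therefore join the $d+1$ components of $K^{(d)}$ into a knot $J$, and the other
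$m-d$ turn $J$ into $K_0^{(a)}$. Corollary~\ref{split}, Lemma~\ref{band} and
\eqref{knot} give
\begin{align*}
\tau(K)+\tfrac d2=b(K^{(d)})&\le b(J)+\tfrac d2=t(J)+\tfrac d2\\
&\le t(K_0^{(a)})+\tfrac m2=\tau(K_0)+\tfrac{m-a}2 .
\end{align*}
Since $\tau(K_0)=0$ (the case $p=q=1$ of Lemma~\ref{torus} below), this says
that $\tau(K)\le g$.
\end{proof}

\section{Torus Knots and Their Fibers}

The next computation follows Sarkar \cite{sa}. The estimate for inversions in
it is a weak form of an inequality of Diaconis and Graham \cite{dg}.

\begin{lemma}\label{torus}
For coprime $p,q>0$ we have $\tau(T_{p,q})=(p-1)(q-1)/2$.
\end{lemma}

\begin{proof}
Let $n=p+q$, and number the columns from the left and the rows from the top by
$0,\dots,n-1$. In column $i$, put $O$ in row $i$ and $X$ in row
$\rho(i)=(i+p)\bmod n$. This is the standard diagram of $T_{p,q}$. (On the
torus the knot is the embedded staircase that goes alternately up $p$ and right
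$q$. In the plane all of its crossings are positive.)

The states are the sets $x_\sigma=\{(i,n-\sigma(i))\}$, where $\sigma$ is a
permutation of $\{0,\dots,n-1\}$. Here $c(x_\sigma)$ is the number
$\inv\sigma$ of inversions, $c(\OO)=0$, and the $i$th point of $x_\sigma$ is
comparable to $|\sigma(i)-i|$ of the $O$'s. So
\[
M_\OO(x_\sigma)=\inv\sigma-\sum_i|\sigma(i)-i|.
\]
An inversion $i<j$, $\sigma(i)>\sigma(j)$ satisfies either $i<j\le\sigma(i)$ or
$\sigma(j)<\sigma(i)<j$. Counting the first kind by $i$ and the second by $j$,
\[
\inv\sigma\le\sum_{\sigma(i)>i}\bigl(\sigma(i)-i\bigr)
+\sum_{\sigma(j)<j}\bigl(j-\sigma(j)-1\bigr).
\]
Thus $M_\OO(x_\sigma)<0$ unless $\sigma$ is the identity. The state
$x_{\rm id}$ is then the only nonzero chain of degree $0$ in $C_0$, and so
$\tau(T_{p,q})=A(x_{\rm id})$. The same count of comparable pairs gives
\[
M_\XX(x_{\rm id})=\inv\rho-\sum_i|\rho(i)-i|=pq-2pq=-pq.
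\]
Hence $A(x_{\rm id})=(pq-p-q+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Orient $F$ so that $\partial G=K$. Torus knots are invertible, so we may assume
that $\partial F=T_{p,q}$ with $p,q>0$. The fiber has genus $(p-1)(q-1)/2$,
which is $\tau(T_{p,q})$ by Lemma~\ref{torus}.

The surface $F\setminus\operatorname{int}G$ is connected and has the two
boundary circles $K$ and $T_{p,q}$. It is therefore built from a collar of $K$
by attaching $2g(F)-2g(G)$ one-handles, each of which performs an oriented band
move. By Lemma~\ref{band} and \eqref{knot},
\[
g(F)=\tau(T_{p,q})\le\tau(K)+g(F)-g(G).
\]
Together with Theorem~\ref{slice}, this gives
$g(G)\le\tau(K)\le g_4(K)\le g_3(K)\le g(G)$.
\end{proof}

\section{Examples}

Two small cases illustrate the difference between $t$ and $b$. Neither is used
above.

\begin{example}
Take the $2\times2$ unknot diagram from Lemma~\ref{torus}. Its two states have
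$(\deg,A)=(0,0)$ and $(-1,-1)$, so $t=b=0$. After a switch we have $\XX=\OO$
and $A\equiv-\frac12$, so $t=-\frac12$ and $b=\frac12$. One switch can thus
move the two numbers in opposite directions, as each switch does in the proof
of Corollary~\ref{split}.
\end{example}

\begin{example}
The positive Hopf link is one band move from the unknot and one from $T_{2,3}$,
so it has $t=b=\frac12$. The two-component unlink has $t=-\frac12$ and
$b=\frac12$. The gap $b-t$ is therefore not determined by the number of
components.
\end{example}

Finally, Krushkal \cite{kr} has recently proved the Milnor conjecture without
any link homology, by resolving the double curves and triple points of a
projected slice surface. That gives another route to the equality
$g_4(K)=g(G)$ in Theorem~\ref{main}, but it does not compute $\tau(K)$.

\end{document}
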